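# The Matsuda–Murai regularity bounds follow from the case of a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda and Murai proved that the binomial edge ideal of a graph on $n$ vertices satisfies $\ell+1\le \operatorname{reg}J_G\le n$, where $\ell$ is the length of a longest induced path. We give a short proof from first principles. By induction on $n$, joining two vertices with a common neighbour does not affect whether the upper bound holds. Every connected graph can therefore be replaced by a path, whose ideal is a complete intersection. The proof uses no Gröbner basis, no primary decomposition and no resolution of a determinantal ideal.

## 1. Introduction

Let $K$ be any field and let $G$ be a simple graph on a vertex set $V$ of size $n\ge1$. Put
$$S=K[x_i,y_i : i\in V],\qquad f_{ij}=x_iy_j-x_jy_i .$$
The *binomial edge ideal* of $G$, introduced in [4] and [11], is $J_G=(f_{ij}:\{i,j\}\in E(G))\subset S$. We write
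$$r(G)=\operatorname{reg}(S/J_G),$$
so that $\operatorname{reg}J_G=r(G)+1$. When $G$ has no edges, this last equality is taken as a convention.

**Theorem 1** (Matsuda–Murai [9, Theorem 1.1]). *Let $\ell$ be the number of edges of a longest induced path of $G$. Then $\ell\le r(G)\le n-1$. Equivalently,*
$$\ell+1\le\operatorname{reg}J_G\le n .$$

### Previous proofs

The difficulty lies in the upper bound, which has several proofs.

* Matsuda and Murai [9] start from the Gröbner basis of $J_G$ found in [4, 11]. They bound the multigraded Betti numbers of the initial ideal by an analysis of Lyubeznik subsets.
* Conca, De Negri and Gorla [1] compute the multigraded generic initial ideal of $J_G$ and apply their theory of Cartwright–Sturmfels ideals.
* The simplest proof I know of is Kumar's [7], which also covers generalized binomial edge ideals. Jayanthan and Kumar give a concise version in [5, §3]. It uses Ohtani's decomposition [11, Lemma 4.8]
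$$J_G=J_{G_v}\cap\big(J_{G-v}S+(x_v,y_v)\big),\tag{1}$$
where $G_v$ is obtained by joining all pairs of neighbours of $v$. A graph-theoretic lemma allows an induction on the number of non-simplicial vertices. The induction ends at disjoint unions of complete graphs, where one quotes the regularity of generic determinantal rings.

Sharper bounds are due to Kiani and Saeedi Madani [6], Ene, Rinaldo and Terai [3], and LaClair [8]. Rouzbahani Malayeri, Saeedi Madani and Kiani [13] proved a bound in terms of cliques. These results rely on (1) or on the Mohammadi–Sharifan description [10] of the colon ideals $J_G:f_{ij}$.

### What is new

The contribution is the proof of the upper bound. It rests on two observations.

1. **Adding an edge is a reversible step.** Earlier inductions transfer the bound from a graph with added edges back to the original graph. The bound also transfers in the opposite direction. Complete graphs therefore need no separate treatment, since they inherit the bound from paths. The only ideals whose regularity we compute are complete intersections, and the lower bound needs that computation anyway.
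2. **The step needs no structure theory of $J_G$.** If the new edges join neighbours of $v$, then the quotient of the two ideals is killed by $x_v$ and $y_v$. For degree reasons it is then unchanged when $v$ is deleted.

The operation of joining neighbours of $v$ and comparing with $G-v$ is not new. It underlies (1). It also appears in [6, §3] and [3, §2], where the equality $\operatorname{reg}(J_G:f_{uw})=\operatorname{reg}(J_{G-v}:f_{uw})$, for non-adjacent neighbours $u,w$ of $v$, is deduced from [10]. We use none of these results. Our argument for the lower bound is that of [9], applied one vertex at a time.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 shows that the same lemma also gives the known characterization of equality.

## 2. Standard facts

We use three textbook facts about finitely generated graded modules over a polynomial ring.

**(A)** If $0\to L\to M\to N\to0$ is exact, then
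$$\operatorname{reg}L\le\max\{\operatorname{reg}M,\ \operatorname{reg}N+1\}.$$
If moreover $\operatorname{reg}L\le d$, then $\operatorname{reg}M\le d$ if and only if $\operatorname{reg}N\le d$. Both statements are read off the long exact sequence of $\operatorname{Tor}(-,K)$; see [12, Corollary 18.7].

**(B)** A module over $S'[x,y]$ that is killed by the variables $x$ and $y$ has the same regularity over $S'[x,y]$ as over $S'$. Indeed, its minimal resolution over $S'[x,y]$ is the tensor product of its minimal resolution over $S'$ with the Koszul complex on $x,y$.

**(C)** The quotient by a regular sequence of $m$ quadrics has regularity $m$, because the Koszul complex is its minimal resolution.

As is well known, (C) gives
$$r(P)=|E(P)|\quad\text{if $P$ is a disjoint union of paths.}\tag{2}$$
To check that (C) applies, number the vertices so that every edge has the form $\{i,i+1\}$, and consider the $2n$ forms
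$$y_1,\qquad x_n,\qquad y_{i+1}-x_i,\qquad f_{i,i+1}\qquad(1\le i<n).$$
At a common zero over $\overline K$, the equation $y_i=0$ gives $0=f_{i,i+1}=x_i^2$, and hence $x_i=y_{i+1}=0$. So the origin is the only common zero. The forms are thus a homogeneous system of parameters of $S$, and any subset of them is a regular sequence.

## 3. Proof of Theorem 1

For a vertex $v$, let $S'=K[x_i,y_i:i\ne v]$ be the polynomial ring of the graph $G-v$. Besides the usual grading, we grade $S$ by the *$v$-degree*, which is the total degree in $x_v$ and $y_v$. The binomial $f_{ij}$ is homogeneous of $v$-degree $1$ if $v\in\{i,j\}$, and of $v$-degree $0$ otherwise. Hence the parts of $S$ and $J_G$ of $v$-degree $0$ are $S'$ and $J_{G-v}$.

**Lemma 2.** *Let $H$ be obtained from $G$ by adding some edges, each joining two neighbours of $v$. Suppose that $r(G-v)\le d$ and $r(H-v)\le d-1$. Then*
$$r(G)\le d\iff r(H)\le d .$$

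*Proof.* The module $Q=J_H/J_G$ is generated by the classes of the $f_{uw}$, where $\{u,w\}$ runs over the added edges. For such an edge, $f_{uv}$ and $f_{vw}$ lie in $J_G$, and
$$x_vf_{uw}=x_uf_{vw}+x_wf_{uv},\qquad y_vf_{uw}=y_uf_{vw}+y_wf_{uv}.$$
So $x_v$ and $y_v$ kill $Q$. Since $Q$ is generated in $v$-degree $0$, it equals its part of $v$-degree $0$, which is $J_{H-v}/J_{G-v}$. The same module $Q$ therefore occurs in two exact sequences:
$$0\to Q\to S'/J_{G-v}\to S'/J_{H-v}\to0,$$
$$0\to Q\to S/J_G\to S/J_H\to0 .$$
By (A) and (B), the first sequence gives $\operatorname{reg}Q\le d$ over both $S'$ and $S$. Now apply (A) to the second sequence. ∎

**The upper bound.** We use induction on $n$. If $n=1$, then $J_G=0$ and $r(G)=0$.

Let $n\ge2$. By induction, every graph on $n-1$ vertices has $r\le n-2$, so the hypotheses of Lemma 2 hold with $d=n-1$. Thus, for graphs on $V$, the truth of the inequality $r\le n-1$ is unchanged when we join two vertices that have a common neighbour.

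Repeating this operation turns each connected component into a complete graph. So the truth of the inequality depends only on the partition of $V$ into components. We may therefore replace each component of $G$ by a path on the same vertices. The resulting graph has at most $n-1$ edges, so it satisfies the inequality by (2). ∎

**The lower bound.** Let $F$ be the minimal free resolution of $S/J_G$, graded by both degree and $v$-degree. Its homogeneous basis elements have nonnegative $v$-degree. So the part of $F$ of $v$-degree $0$ is a complex of free $S'$-modules, whose basis consists of the basis elements of $v$-degree $0$.

Taking a graded part is exact, so this complex resolves $S'/J_{G-v}$. It is minimal because its matrices are submatrices of those of $F$. Hence $r(G-v)\le r(G)$.

Deleting one at a time the vertices outside a longest induced path $P$ gives $r(G)\ge r(P)=\ell$, by (2). ∎

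## 4. The case of equality

Matsuda and Murai conjectured that only paths attain the upper bound. Kiani and Saeedi Madani proved this in [6], and another proof is given in [5]. It also follows quickly from Lemma 2.

In this section only, we use that $r(K_m)=1$ for the complete graph $K_m$ with $m\ge2$. This is the linearity of the Eagon–Northcott resolution [2] of the ideal of $2$-minors of a generic $2\times m$ matrix.

**Corollary 3** (Kiani–Saeedi Madani). *We have $\operatorname{reg}J_G=n$ if and only if $G$ is a path on $n$ vertices.*

*Proof.* A path attains the bound by (2). We must show that $r(G)\le n-2$ if $G$ is not a path. Choose a counterexample with $n$ minimal and, subject to this, with as many edges as possible. The only non-path with $n\le2$ consists of two isolated vertices and has $r=0$, so $n\ge3$.

Suppose that every component of $G$ is complete. Tensoring minimal resolutions shows that $r$ is additive over components. So $r(G)\le\lfloor n/2\rfloor\le n-2$, a contradiction.

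Hence some vertex $v$ has two non-adjacent neighbours $u$ and $w$. Let $H$ be obtained from $G$ by joining all pairs of neighbours of $v$. Then $H$ contains a triangle and has more edges than $G$, so $r(H)\le n-2$.

The neighbours of $v$ form a clique in $H-v$. If $H-v$ were a path, then $u$ and $w$ would be the only neighbours of $v$. The graph $G$ would then arise from this path by subdividing the edge $\{u,w\}$, and would itself be a path. So $H-v$ is not a path, and $r(H-v)\le n-3$ by the minimality of $n$.

Finally, $r(G-v)\le n-2$ by Theorem 1. Lemma 2 with $d=n-2$ now gives $r(G)\le n-2$, a contradiction. ∎

## References

1. A. Conca, E. De Negri, E. Gorla, *Cartwright–Sturmfels ideals associated to graphs and linear spaces*, arXiv:1705.00575.
2. J. A. Eagon, D. G. Northcott, *Ideals defined by matrices and a certain complex associated with them*, Proc. Roy. Soc. London Ser. A 269 (1962), 188–204.
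3. V. Ene, G. Rinaldo, N. Terai, *Licci binomial edge ideals*, J. Combin. Theory Ser. A 175 (2020), 105278.
4. J. Herzog, T. Hibi, F. Hreinsdóttir, T. Kahle, J. Rauh, *Binomial edge ideals and conditional independence statements*, Adv. in Appl. Math. 45 (2010), 317–333.
5. A. V. Jayanthan, A. Kumar, *(Generalized) binomial edge ideals and their regularity*, arXiv:2508.12607.
6. D. Kiani, S. Saeedi Madani, *The Castelnuovo–Mumford regularity of binomial edge ideals*, J. Combin. Theory Ser. A 139 (2016), 80–86.
7. A. Kumar, *Regularity bound of generalized binomial edge ideal of graphs*, J. Algebra 546 (2020), 357–369.
8. A. LaClair, *A new conjecture and upper bound on the Castelnuovo–Mumford regularity of binomial edge ideals*, arXiv:2405.14833.
9. K. Matsuda, S. Murai, *Regularity bounds for binomial edge ideals*, J. Commut. Algebra 5 (2013), 141–149; arXiv:1208.2415.
10. F. Mohammadi, L. Sharifan, *Hilbert function of binomial edge ideals*, Comm. Algebra 42 (2014), 688–703.
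11. M. Ohtani, *Graphs and ideals generated by some 2-minors*, Comm. Algebra 39 (2011), 905–917.
12. I. Peeva, *Graded Syzygies*, Springer, 2011.
13. M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, *A proof for a conjecture on the regularity of binomial edge ideals*, J. Combin. Theory Ser. A 180 (2021), 105432.
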